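\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bx}{{\bf x}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\lab}{\overline{\lambda}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\iDes}{iDes}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\lds}{lds}

\begin{document}

\title{Pattern avoidance and quasisymmetric functions\\ by way of words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set of patterns $\Pi$, let $Q_n(\Pi)$ be the sum of the fundamental quasisymmetric functions $F_{\Des\si}$ over the permutations $\si$ of length $n$ avoiding $\Pi$. Bloom and Sagan determined the Schur expansion of $Q_n(\Pi)$ when $\Pi$ is a partial shuffle, settling a conjecture of Hamaker, Pawlowski, and Sagan. We give a short proof of their theorem for every partial shuffle. It treats $Q_n(\Pi)$ as a generating function for words and needs only one deletion lemma and Schensted's correspondence. Words also lead to a short proof, without induction or computer checks, of Bloom and Sagan's classification of the pattern-Knuth closed unions of at most two Knuth classes.
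\end{abstract}

\section{Introduction}

Write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$, and let $\fS_n$ be the set of permutations of $[n]$. A {\em word} is a finite sequence $w=w_1\dots w_n$ of positive integers. An {\em entry} of $w$ is a letter together with its position. A {\em subword} is any subsequence, and a {\em factor} is a subword of adjacent entries. The {\em standardization} $\std w\in\fS_n$ numbers the entries from smallest to largest, breaking ties from left to right. For example, $\std 21221=31452$. A permutation $\si$ {\em contains} the pattern $\pi$ if one of its subwords standardizes to $\pi$, and {\em avoids} $\pi$ otherwise. The elements of $\fS_n$ avoiding all the patterns in a set $\Pi$ form the set $\fS_n(\Pi)$.

Let $\Des\si=\{i\mid\si_i>\si_{i+1}\}$. For $J\subseteq[n-1]$, Gessel's {\em fundamental quasisymmetric function}~\cite{ges} is $F_J=\sum x_{i_1}\cdots x_{i_n}$, summed over $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ whenever $j\in J$. Hamaker, Pawlowski, and Sagan~\cite{hps} began the study of
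$$
Q_n(\Pi)=\sum_{\si\in\fS_n(\Pi)}F_{\Des\si}.
$$
Give a word the {\em weight} $\bx^w=x_{w_1}\cdots x_{w_n}$. We have $\std w=\si^{-1}$ exactly when $w_{\si_1}\le\dots\le w_{\si_n}$ with strict inequality at each descent of $\si$. This gives the familiar formula
\begin{equation}
\label{words}
F_{\Des\si}=\sum_{\std w=\si^{-1}}\bx^w.
\end{equation}

Tableaux are drawn in English notation. We abbreviate standard Young tableau to SYT and let $f^\la$ count the SYT of shape $\la$. The {\em Schur function} $s_\la$ is the sum of the weights of the semistandard tableaux of shape $\la$. A {\em chain} in a word is a weakly increasing subword, and an {\em $i$-chain} is one of length $i$. Let $\lis w$ and $\lds w$ be the greatest lengths of a chain and of a strictly decreasing subword, respectively. Neither is changed by standardization. The following facts about the Robinson--Schensted correspondence can be found in Fulton's text~\cite{ful}.

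\begin{thm}[\cite{sch,gre}]
\label{RS}
Row insertion is a bijection $w\mapsto(P(w),Q(w))$ from words to pairs consisting of a semistandard tableau and an SYT of the same shape. The tableau $P(w)$ has the same weight as $w$, and the following hold.
\begin{enumerate}
\item[(a)] The first row of $P(w)$ has length $\lis w$, and its $i$th element is the smallest letter that ends an $i$-chain of $w$.
\item[(b)] The number of boxes in the first $t$ columns of $P(w)$ is the greatest total length of $t$ disjoint strictly decreasing subwords of $w$.\qed
\end{enumerate}
\end{thm}

Our main purpose is to simplify the proof of Bloom and Sagan's theorem on partial shuffles~\cite[Theorem 4.1]{bs}. Statement numbers and descriptions of their arguments refer to the 2018 arXiv version of~\cite{bs}. There the theorem is proved for two partial shuffles of each length. Each of the two avoidance classes is given a structural description, and these yield a bijection preserving descents. One class is then enumerated using a theorem on superstandard hooks, which rests in turn on a closure theorem of~\cite{hps}. The extension to all partial shuffles is sketched in that version and, as reported in~\cite{ash}, proved in the journal version. Albert, Searles, and Slattery-Holmes~\cite{ash} have since connected the classes by another method, which repeatedly rotates an interval of values and tracks the patterns that can arise. They also use Bloom and Sagan's tableau description to reach the Schur expansion.

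We keep one idea of Bloom and Sagan, that of erasing the entries which occupy a given place in a long increasing subsequence. The gain comes from doing so in the words of~\eqref{words}. There are then no descent sets to compare, one lemma handles every partial shuffle, and the erased letters turn out to be the end of the first row of a semistandard tableau. No result of~\cite{ash,bs,hps} is used.

This proof occupies Section~\ref{ps}. In Section~\ref{pkc}, which is independent of it, we apply words to the other principal result of~\cite{bs}, the classification of pattern-Knuth closed unions of at most two Knuth classes.

\section{Partial shuffles}
\label{ps}

Fix $k\ge1$. For $a\in[k+2]$, the {\em partial shuffle} $\Pi(a)$ consists of the permutations in $\fS_{k+2}$ which are not increasing but become so when the value $a$ is deleted. For instance, if $k=2$ then $\Pi(3)=\{3124,1324,1243\}$. If $\la$ is a partition with $\la_2\le k$, let $\lab$ be the partition formed by its first $k$ columns. Thus $\lab$ differs from $\la$ only in having first part $\min\{\la_1,k\}$.

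\begin{thm}[\cite{bs}]
\label{main}
For all $a\in[k+2]$ and $n\ge0$,
$$
Q_n(\Pi(a))=\sum_{\la\vdash n,\ \la_2\le k}f^{\lab}s_\la.
$$
\end{thm}

The cases $a=k+1$ and $a=k+2$ together are Theorem~4.1 of~\cite{bs}, and the first of them is Conjecture~4.2 of~\cite{hps}.

We first restate avoidance in terms of words. Border each word of length $n$ with $w_0=-\infty$ and $w_{n+1}=\infty$. These symbols are not counted as entries, but they serve as terms $0$ and $i+1$ of every $i$-chain. For $0\le j\le k+1$, let $W_j$ be the set of words $w$ such that, for every $(k+1)$-chain of $w$, the factor running from term $j$ to term $j+1$ is weakly increasing.

\begin{lem}
\label{translate}
The function $Q_n(\Pi(j+1))$ is the sum of $\bx^w$ over the words $w\in W_j$ of length $n$.
\end{lem}

\begin{proof}
Let $\std w=\si^{-1}$. Inversion exchanges values with positions. So $\si$ contains an element of $\Pi(j+1)$ if and only if $w$ has a subword of length $k+2$ which is not a chain but becomes one when its $(j+1)$st entry is deleted. Equivalently, some $(k+1)$-chain has a {\em misfit}: an entry located between its terms $j$ and $j+1$, say $b$ and $c$, whose value is outside $[b,c]$. By~\eqref{words}, it suffices to show that this happens exactly when $w\notin W_j$.

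A misfit clearly forces $w\notin W_j$. Conversely, suppose a chain has no misfit but the factor from $b$ to $c$ has an entry $d$ followed by a smaller entry $e$. Then $b\le e<d\le c$. If $j\le k$, replacing $c$ by $e$ gives a chain with misfit $d$. If $j=k+1$, replacing $b$ by $d$ gives a chain with misfit $e$.
\end{proof}

Now fix $p,q\ge0$ with $p+q=k$. Call an entry of a word $w$ {\em loose} if it is term $p+1$ of some $(k+1)$-chain. Define $\phi_p(w)=(u,M)$, where $M$ is the multiset of loose letters and $u$ is the word left after deleting the loose entries. Let $C_p$ be the set of all pairs $(u,M)$ of a word and a finite multiset of positive integers such that
\begin{itemize}
\item $u$ has no $(k+1)$-chain, and
\item each $c\in M$ is weakly between the values of terms $p$ and $p+1$ of some $k$-chain of $u$.
\end{itemize}
The weight of $(u,M)$ is $\bx^u\prod_{c\in M}x_c$, so $\phi_p$ preserves weight.

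\begin{lem}
\label{delete}
The map $\phi_p$ restricts to bijections $W_p\to C_p$ and $W_{p+1}\to C_p$.
\end{lem}

\begin{proof}
In a longest chain ending at a given entry, none of the first $p$ terms is loose. Indeed, a loose term ends a $(p+1)$-chain, which could be used to lengthen the chain. The same holds for the last $q$ terms of a longest chain starting at a given entry. Consequently
\begin{equation}
\label{support}
\text{each loose entry is term $p+1$ of a $(k+1)$-chain having no other loose term.}
\end{equation}
It follows that $\phi_p(w)\in C_p$ for every word $w$.

Let $(u,M)\in C_p$. The {\em anchor} of $c\in M$ is the leftmost entry of $u$ which is at most $c$ and ends a $p$-chain of $u$. When $p=0$ we take it to be $u_0$. Form $w$ by inserting directly after each anchor, in weakly increasing order, the elements of $M$ anchored there. We show that $w$ is the unique preimage of $(u,M)$ in $W_p$.

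First, $\phi_p(w)=(u,M)$. The anchor of $c$ is weakly left of term $p$ of the $k$-chain supplied by the definition of $C_p$. So $c$ is inserted before the last $q$ terms of that chain, and is loose. Since all inserted entries are loose, a loose entry from $u$ would by~\eqref{support} give a $(k+1)$-chain inside $u$, and there is none.

Next, $w\in W_p$. Let $b,c$ be terms $p,p+1$ of a $(k+1)$-chain of $w$. Then $c$ was inserted. The first $p$ terms of a longest chain ending at $b$ are not loose, so they lie in $u$, and hence the anchor of $c$ is weakly left of $b$. By construction $w$ weakly increases from this anchor to $c$, and therefore from $b$ to $c$.

For uniqueness, suppose $w'\in W_p$ and $\phi_p(w')=(u,M)$. Let $c$ be a loose entry of $w'$. By~\eqref{support} its anchor $b$ is to its left, so $b,c$ are terms $p,p+1$ of a $(k+1)$-chain. Thus the factor from $b$ to $c$ is weakly increasing. Each of its entries after $b$ can replace $c$ in the chain, and so is loose. Hence every loose entry lies in the gap of $u$ just after its anchor, and each gap is filled in weakly increasing order. That is, $w'=w$.

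This argument works over any totally ordered alphabet. Reading words backwards and negating their letters turns the definitions of $W_{p+1}$, $C_p$, and $\phi_p$ into those of $W_q$, $C_q$, and $\phi_q$. So the second bijection follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{delete} for $p=0,\dots,k$, the sets $W_0,\dots,W_{k+1}$ all have the same weight generating function as $C_k$. By Lemma~\ref{translate}, its part of degree $n$ is $Q_n(\Pi(a))$ for every $a$.

Theorem~\ref{RS}(a) says that $(u,M)\in C_k$ if and only if $P(u)$ has at most $k$ columns and, when $M$ is nonempty, its first row has a $k$th element which is at most $\min M$. So we may append $M$, in weakly increasing order, to the first row of $P(u)$. The result is a semistandard tableau $T$ of a shape $\la$ with $\la_2\le k$, and $Q(u)$ has shape $\lab$. Every such pair of tableaux arises exactly once, since cutting $T$ after column $k$ recovers $P(u)$ and $M$. The generating function of $C_k$ is therefore $\sum_{\la_2\le k}f^{\lab}s_\la$.
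\end{proof}

To illustrate, take $k=p=2$, $u=3412$, and $M=\{2,3,4,5\}$. With the loose letters in bold, the corresponding words and tableaux are
$$
34\,{\bf45}\,12\,{\bf23}\in W_2,\qquad
3412\,{\bf2345}\in W_3,\qquad
T=\begin{matrix}1&2&{\bf2}&{\bf3}&{\bf4}&{\bf5}\\3&4\end{matrix}\ ,\qquad
Q(u)=\begin{matrix}1&2\\3&4\end{matrix}\ .
$$

The same bijection yields the stronger Conjecture~4.3 of~\cite{hps}, which was proved by Albert, Searles, and Slattery-Holmes. Let $\delta_m=m\dots21$.

\begin{cor}[\cite{ash}]
For $m\ge2$ we have $Q_n(\Pi(k+1)\cup\{\delta_m\})=\sum f^{\lab}s_\la$, summed over the $\la\vdash n$ with $\la_2\le k$ and fewer than $m$ rows.
\end{cor}

\begin{proof}
Let $w\in W_k$ and $\phi_k(w)=(u,M)$. The extra pattern imposes the condition $\lds w<m$, while $T$ has $\lds u$ rows by Theorem~\ref{RS}(b). So it suffices to show that $\lds w=\lds u$.

Suppose a strictly decreasing subword of $w$ uses a loose entry $c$ with anchor $b$. Its earlier terms are left of $b$, because $w$ weakly increases from $b$ to $c$. Each later term $d$ is smaller than $b$, since otherwise $b,d$ would be terms $k,k+1$ of a chain with the entry $c>d$ between them. So $c$ can be replaced by $b$. Repeating this moves the subword into $u$.
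\end{proof}

\section{Pattern-Knuth closed classes}
\label{pkc}

Words $v,w$ are {\em Knuth equivalent}, written $v\sim w$, if $P(v)=P(w)$. For an SYT $S$, the {\em Knuth class} $K(S)$ consists of the permutations $\pi$ with $P(\pi)=S$. Following~\cite{hps}, call $\Pi\subseteq\fS_n$ {\em pattern-Knuth closed} if every $\fS_N(\Pi)$ is a union of Knuth classes. A {\em swap} exchanges two adjacent entries of a permutation whose values differ by more than $1$. Closure under swaps is a notion credited in~\cite{bs} to Joel Lewis.

Put $\iDes\pi=\Des\pi^{-1}$ and $D_J^{-1}=\{\pi\in\fS_n\mid\iDes\pi=J\}$. Let $\Des S$ be the set of $i$ such that $i+1$ is in a lower row of $S$ than $i$. Each $J\subseteq[n-1]$ is the descent set of exactly one SYT of hook shape, namely the one whose first column is $\{1\}\cup\{j+1\mid j\in J\}$. This hook is {\em superstandard} if $J$ is an {\em end segment}, meaning an initial or final segment of $[n-1]$, possibly empty.

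Call an interval $[a,b]\subseteq[n-1]$, where $a\le b$, {\em exceptional} if $\min\{a,n-b\}=2$. The corresponding {\em exceptional pair} consists of the hook with descent set $[a,b]$ and the SYT obtained from it by moving $b+2$ to box $(2,2)$. Complements in $[n-1]$ of these intervals, and transposes of these pairs, are also called exceptional. They are the sets and pairs listed in~\cite[Lemma 5.12]{bs}.

\begin{thm}[\cite{bs}]
\label{pairs}
Let $S,T$ be SYT with $n$ boxes, possibly equal, and let $\Pi=K(S)\cup K(T)$. These conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Pi$ is pattern-Knuth closed.
\item[(ii)] $\Pi$ is closed under swaps.
\item[(iii)] $\Pi=D_J^{-1}\cup D_L^{-1}$, where $J$ and $L$ are end segments or $J=L$ is exceptional.
\item[(iv)] $S$ and $T$ are superstandard hooks or form an exceptional pair.
\end{enumerate}
\end{thm}

This combines Theorems~5.11 and~5.13 of~\cite{bs}. For $S=T$, the equivalence of (i) and (iv) was first shown in~\cite{hps}. Bloom and Sagan extract the consequences of (i) by two inductions on $n$, with case analyses of Knuth moves and a computer check. We instead add letters to a word until it is equivalent to one whose patterns are evident.

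We need some more standard facts. The {\em row word} of a tableau lists its rows from bottom to top, each from left to right. The {\em column word} lists its columns from left to right, each from bottom to top. Write $\pi^r$ for the reversal of $\pi$ and $S^t$ for the transpose of $S$.

\begin{thm}[see \cite{ful,sta}]
\label{knuth}
Knuth equivalence has the following properties.
\begin{enumerate}
\item[(a)] On permutations it is generated by the Knuth moves $acb\leftrightarrow cab$ and $bac\leftrightarrow bca$, applied to factors with $a<b<c$.
\item[(b)] Every word $w$ is equivalent to the row word and to the column word of $P(w)$.
\item[(c)] If $v\sim w$ then $\std v\sim\std w$.
\item[(d)] If $\pi\in K(S)$ then $\iDes\pi=\Des S$ and $\pi^r\in K(S^t)$.\qed
\end{enumerate}
\end{thm}

By (d), reversal preserves pattern-Knuth closure. Say that a word {\em contains $\Pi$} if some subword standardizes to an element of $\Pi$. When $\Pi$ is pattern-Knuth closed, (c) shows that this property is invariant under Knuth equivalence of words.

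The {\em type} of $\pi\in\fS_n$ is the composition $\al=(\al_1,\dots,\al_m)$ of $n$ whose proper partial sums form $\iDes\pi$. Replacing the smallest $\al_1$ values of $\pi$ by $1$, the next $\al_2$ by $2$, and so on, gives a word which standardizes to $\pi$. The {\em reverse layered} permutation of type $\al$ is
$$
\rho_\al=\std(m^{\al_m}\cdots2^{\al_2}1^{\al_1}),
$$
where exponents denote repetition. It has $\lis\rho_\al=\max_i\al_i$ and $\lds\rho_\al=m$. Reversals of these permutations are called {\em layered}. Since $j+1$ is not in the first row of $P(\pi)$ when $j\in\iDes\pi$, we have
\begin{equation}
\label{bound}
\lis\pi\le n-\#\iDes\pi,
\end{equation}
and equality holds if $\pi$ is layered or $P(\pi)$ is a hook.

\begin{lem}
\label{basic}
Let $S$ be an SYT with $n$ boxes and $J=\Des S$.
\begin{enumerate}
\item[(a)] If $S$ is a hook and $K(S)$ has a layered element, then $J$ is an interval, possibly empty.
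\item[(b)] If $K(S)$ has a layered and a reverse layered element, then $S$ is a superstandard hook.
\item[(c)] For $1\le a\le b<n$, exactly $\min\{a,n-b\}$ SYT with $n$ boxes have descent set $[a,b]$.
\end{enumerate}
\end{lem}

\begin{proof}
A permutation in $\fS_n$ has hook shape exactly when $\lis+\lds=n+1$. For $\rho_\al$ this means that at most one part of $\al$ exceeds $1$, that is, the complement of $\iDes\rho_\al$ is an interval. Reversal gives (a). In (b), the two elements show that $\lis=n-\#J$ and $\lds=\#J+1$ on $K(S)$. So $S$ is a hook, and both $J$ and its complement are intervals. Hence $J$ is an end segment.

In (c), the entries $1,\dots,a$ must begin the first row and $a+1,\dots,b+1$ must run down the first column. As no further descent occurs, the next $t$ entries go into row $2$ for some $t$, and the rest into row $1$. The result is standard precisely when $0\le t<\min\{a,n-b\}$.
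\end{proof}

Call a word {\em nested} if it can be partitioned into strictly decreasing subwords whose sets of letters are totally ordered by inclusion. The tableaux in the next proof are the keys of Lascoux and Sch\"utzenberger~\cite{ls}.

\begin{lem}
\label{nested}
A nested word is Knuth equivalent to its weakly decreasing rearrangement.
\end{lem}

\begin{proof}
Suppose $w$ is nested and has $\be_i$ copies of $i$. The $t$ longest subwords of the partition have total length $\sum_i\min\{t,\be_i\}$. By Theorem~\ref{RS}(b), the first $t$ columns of $P(w)$ have at least this many boxes. But they hold at most $\min\{t,\be_i\}$ copies of each $i$. So column $t$ consists of the letters $i$ with $\be_i\ge t$. The weakly decreasing rearrangement is also nested, as one sees by grouping the $t$th copies of the letters for each $t$. Hence it has the same tableau.
\end{proof}

Closure will be used only through the next two lemmas.

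\begin{lem}
\label{fill}
Let $\Pi\subseteq\fS_n$ be pattern-Knuth closed, let $\pi\in\Pi$ have type $(\al_1,\dots,\al_m)$, and let $i\in[m]$. Then $\Pi$ has an element $\std(m^{\be_m}\cdots1^{\be_1})$ with $\be_i\le\al_i$ and $0\le\be_j\le\lis\pi$ for all $j$. In particular, $\Pi$ has a reverse layered element and, by reversal, a layered one.
\end{lem}

\begin{proof}
Write $\pi=\std w$, where $w$ has $\al_j$ copies of each $j$. The column word of $P(w)$ contains $\Pi$ and consists of $\ell=\lis\pi$ strictly decreasing factors. Insert into each factor the letters of $[m]-\{i\}$ that it lacks, keeping it decreasing. The new word contains $\Pi$ and is nested. By Lemma~\ref{nested}, the weakly decreasing word with $\al_i$ copies of $i$ and $\ell$ copies of every other letter of $[m]$ also contains $\Pi$.
\end{proof}

Lemmas~\ref{basic}(b) and~\ref{fill} already show that a single Knuth class can be pattern-Knuth closed only if its tableau is a superstandard hook. For two classes we also use $h(\pi)=\lis\pi+\lds\pi$, which is constant on each Knuth class.

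\begin{lem}
\label{grow}
Let $\Pi\subseteq\fS_n$ be pattern-Knuth closed. Suppose $\rho\in\Pi$ is layered or reverse layered and $P(\rho)$ is not a hook. Then some $\tau\in\Pi$ satisfies
$$
h(\tau)>h(\rho),\qquad \lis\tau\le\lis\rho+1,\qquad \lds\tau\le\lds\rho+1.
$$
\end{lem}

\begin{proof}
By reversal we may take $\rho=\rho_\al$. Put $\ell=\lis\rho$ and $m=\lds\rho$. Let $v_t$ list in decreasing order the letters $j$ with $\al_j\ge t$. Since $P(\rho)$ is not a hook, the least and greatest letters $b,c$ of $v_2$ are distinct. Choose a letter $i$ of $v_\ell$, so that $b\le i\le c$. Factor $v_1=m\dots21$ as $AbB$ and set
$$
v=A\,b\,v_\ell\cdots v_2\,B.
$$
This word is nested, so $\std v\sim\rho$ and $v$ contains $\Pi$.

The displayed $b$, the copies of $i$ in the $v_t$ with $t\ge3$, and the $c$ in $v_2$ form an $\ell$-chain. Insert a new letter $b+\frac12$ directly after the last $b$ of this chain. It lengthens the chain. It also lengthens the decreasing subword of length $m$ formed by $A$, the $b$ in $v_2$, and $B$. Standardize the enlarged word and let $\si\in\fS_{n+1}$ be the row word of its $P$-tableau. Then $\lis\si=\ell+1$ and $\lds\si=m+1$. By closure, deleting some entry of $\si$ leaves a copy of a pattern $\tau\in\Pi$.

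This deletion cannot lower both $\lis$ and $\lds$. Indeed, the first row and first column of $P(\si)$ give a longest increasing and a longest decreasing subword of $\si$. They share only the entry $1$, and $1$ can be replaced by $2$ in whichever of them does not contain $2$. So $h(\tau)\ge\ell+m+1>h(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
By Lemma~\ref{basic}(c) and transposition, a superstandard hook is the only SYT with its descent set, and the members of an exceptional pair are the only two with theirs. So (iv) implies (iii) by Theorem~\ref{knuth}(d). Swaps preserve $\iDes$, so (iii) implies (ii).

That (ii) implies (i) is in essence~\cite[Lemma 5.7]{hps}, and here is a direct argument. Suppose a Knuth move on a factor with letters $a<b<c$ takes $\si$ to $\si'$, and let $\kappa$ be a copy of $\pi\in\Pi$ in $\si$. If $\kappa$ omits $a$ or $c$, it survives in $\si'$. If it uses both, together with a value between them, it becomes a copy of a swap of $\pi$. In the remaining case, note that the new factor is not monotone. So two of its entries are in the same relative order as $a$ and $c$ were in $\si$, and they can replace $a$ and $c$ in $\kappa$. In every case $\si'$ contains $\Pi$.

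Now assume (i). We first observe that
\begin{equation}
\label{onehook}
\text{if $K(S)$ has a reverse layered element and $K(T)$ a layered one, then $S$ or $T$ is a hook.}
\end{equation}
Otherwise Lemma~\ref{grow}, applied to whichever of these elements has the larger $h$, would give an element of $\Pi$ in neither class.

To prove (iv), suppose that one of the tableaux, say $T$, is not a superstandard hook. By Lemma~\ref{basic}(b), after reversing if necessary, $K(T)$ has no reverse layered element. By Lemma~\ref{fill}, $K(S)$ has one, say $\rho$. Thus $S\ne T$, and $\rho$ is the only reverse layered element of $\Pi$, since such a permutation is determined by its type.

We claim that $\Des S=\Des T$. Take $\pi\in K(T)$, of type $(\al_1,\dots,\al_m)$. For every $i$, the element supplied by Lemma~\ref{fill} must be $\rho$. So $\lis\rho\le\lis\pi$ and the type of $\rho$ has at most $m$ parts. If it has exactly $m$, then its $i$th part is at most $\al_i$ for every $i$, and the two types are equal as claimed. If it has fewer, then $\#\Des S<\#\Des T$ and~\eqref{bound} gives
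$$
\lis\rho\le\lis\pi\le n-\#\Des T<n-\#\Des S.
$$
So $S$ is not a hook and $K(S)$ has no layered element. Hence $K(T)$ has a layered element. Moreover $K(S^t)$ has no reverse layered element and $\#\Des T^t<\#\Des S^t$. The same reasoning, with $T^t,S^t$ in place of $S,T$, shows that $T$ is not a hook either. This contradicts~\eqref{onehook} and proves the claim.

Since $S$ shares its descent set with $T$, it is not a superstandard hook. So by Lemmas~\ref{basic}(b) and~\ref{fill}, $K(T)$ has a layered element. By~\eqref{onehook} one of $S,T$ is a hook, and only one is, because a hook is determined by its descent set. Replacing $S,T$ by $T^t,S^t$ if necessary, we may assume that $T$ is the hook. We still have a layered element in $K(T)$ and a reverse layered element $\rho\in K(S)$.

By Lemma~\ref{basic}(a), the common descent set is an interval $[a,b]$, nonempty since $S\ne T$. So $\rho$ has type $(a,1^{b-a},n-b)$. The element $\tau$ obtained from $\rho$ by Lemma~\ref{grow} must lie in $K(T)$, whence
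$$
a+(n-b)-1=\lis\tau\le\lis\rho+1=\max\{a,n-b\}+1.
$$
Thus $\min\{a,n-b\}\le2$. As $S\ne T$, Lemma~\ref{basic}(c) shows that equality holds and that $S,T$ form an exceptional pair.
\end{proof}

Bloom and Sagan's route passes through a result of separate interest~\cite[Theorem 5.7]{bs}, that no nonempty proper subset of $D_J^{-1}$ is pattern-Knuth closed. The proof above neither needs that result nor recovers it for arbitrary $J$.

\begin{thebibliography}{9}

\bibitem{ash}
M.~Albert, D.~Searles, and M.~Slattery-Holmes, Extending results on Wilf-equivalence of partial shuffles, arXiv:2512.21086.

\bibitem{bs}
J.~Bloom and B.~E. Sagan, Revisiting pattern avoidance and quasisymmetric functions, {\em Ann. Comb.} 24 (2020), 337--361; arXiv:1812.10738.

\bibitem{ful}
W.~Fulton, {\em Young Tableaux}, Cambridge University Press, 1997.

\bibitem{ges}
I.~M. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions, {\em Contemp. Math.} 34 (1984), 289--317.

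\bibitem{gre}
C.~Greene, An extension of Schensted's theorem, {\em Adv. Math.} 14 (1974), 254--265.

\bibitem{hps}
Z.~Hamaker, B.~Pawlowski, and B.~E. Sagan, Pattern avoidance and quasisymmetric functions, {\em Algebr. Comb.} 3 (2020), 365--388; arXiv:1810.11372.

\bibitem{ls}
A.~Lascoux and M.-P. Sch\"utzenberger, Keys and standard bases, in {\em Invariant Theory and Tableaux}, IMA Vol. Math. Appl. 19, Springer, 1990, 125--144.

\bibitem{sch}
C.~Schensted, Longest increasing and decreasing subsequences, {\em Canad. J. Math.} 13 (1961), 179--191.

\bibitem{sta}
R.~P. Stanley, {\em Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
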